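\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SD}{\sigma^{\rm SD}_{\rm HM}}

\begin{document}

\title{\textbf{Exact asymptotics of total and single diffractive cross sections in enhanced Pomeron scheme}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The high energy limit of total, elastic, and single diffractive cross sections is derived from the sum of enhanced Pomeron diagrams of all topologies, for eikonal multi-Pomeron vertices and dipole form factors. We assume a common slope for the Pomeron poles, a non-negative renormalized propagator, and an explicit lower bound on the hadronic radii. For scattering eigenstates of equal radii, the high mass diffraction cross section $\SD$ rises as $\ln s/\ln\ln s$, with a coefficient obtained in closed form. The mass spectrum tends to $6\zeta(1-\zeta)$, $\zeta=\ln M_X^2/\ln s$. For different radii, $\SD/\ln s$ has a positive limit. Thus high mass diffraction does not die out, contrary to the expectation based on partial resummations. In both cases $\sigma^{\rm tot}$ is determined up to $o(\ln s)$.
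\end{abstract}

\section{Introduction}

In Gribov's Reggeon Field Theory (RFT) \cite{gri}, a supercritical Pomeron turns a fast hadron into an expanding absorptive disk. Rapidity gaps survive only at its edge. The high energy fate of diffraction therefore depends on the detailed structure of that edge, to which enhanced diagrams contribute at every order.

For eikonal multi-Pomeron vertices \cite{car,kai}, Ostapchenko \cite{ost06,ost10} resummed all ``net''-like graphs together with a large class of loops. Two classes of loop graphs were left out, after a numerical check of their simplest members. This resummation also underlies the QGSJET-III generator \cite{ost24}. In \cite{ost10}, $\SD$ was found to pass through a maximum below the LHC energy, and was expected to die out asymptotically.

Other approaches suggest different behaviors. A single eikonalized triple-Pomeron graph with Gaussian vertices gives a $\ln^{3/2}s$ rise \cite{mar}, and so does a qualitative picture of a fluctuating edge \cite{kan}. All-loop Monte Carlo calculations with triple and quartic vertices \cite{kol} are consistent with a logarithmic rise, but are limited to finite energies. We know of no derivation of the asymptotic law, with its coefficient, from the complete set of diagrams in two transverse dimensions.

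Here we give such a derivation for the scheme of \cite{ost10}, under conditions stated in Sections \ref{s:model} and \ref{s:res}. Compared to the previous studies, i) no class of graphs is omitted, and ii) the limit $s\to\infty$ is taken analytically, at fixed triple-Pomeron coupling and with all remainders controlled. As tools, we adapt to eikonal vertices two known ideas: the relation of RFT to stochastic processes and directed percolation \cite{gra,kol}, and the description of diffraction by fluctuations \cite{gw,kl}. This is done in Sections \ref{s:model} and \ref{s:diff}. The new results are collected in Section \ref{s:res} and compared with earlier ones in Section \ref{s:disc}. Section \ref{s:out} contains the conclusions, and the Appendix the proofs of the asymptotic formulas.

\section{The model}\label{s:model}

\subsection{Eikonals and multi-Pomeron vertices}

Following \cite{ost10}, we take two scattering eigenstates with weights $C_j>0$, $C_1+C_2=1$, and the vertices
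\begin{equation}
F_j(t)=\frac{\gamma_j}{(1-\Lambda_jt)^2},\qquad
G^{(m,n)}=G\gamma_\PP^{m+n},\qquad G=\frac{r_{3\PP}}{4\pi\gamma_\PP^3}>0,
\end{equation}
where $m,n\ge1$ and $m+n\ge3$. One Pomeron exchanged over a rapidity interval $y$ gives the eikonal
\begin{equation}\label{eik}
\frac{h_0(y)}{\pi}\int d^2q\;e^{-i\vec q\vec b-\alpha'yq^2}F(-q^2)F'(-q^2),
\end{equation}
with $F,F'$ equal to $F_j$ for a hadron and to $\gamma_\PP$ for a multi-Pomeron vertex. Here
\[
h_0(y)=\Theta(y-\xi)\,(e^{\Delta_{\rm s}y}+r_{\rm h/s}e^{\Delta y}),\qquad \Delta>\Delta_{\rm s},
\]
for a soft and a hard pole, or $h_0=\Theta(y-\xi)e^{\Delta y}$ for a single pole. Unlike \cite{ost10}, we give both poles the same slope $\alpha'>0$.

Let us add and subtract the vertex with $m=n=1$. Chains of the subtracted vertices renormalize the Pomeron \cite{kai}: they replace $h_0$ in (\ref{eik}) by the solution of
\begin{equation}\label{ren}
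h(y)=h_0(y)-\kappa\int_0^y dy'\,h_0(y-y')h(y'),\qquad \kappa=r_{3\PP}/\gamma_\PP .
\end{equation}
We assume throughout that
\begin{equation}\label{H}
h(y)\ge0,\qquad h(y)\,e^{-\delta y}\to h_\infty>0\quad(y\to\infty),
\end{equation}
so that $1+\delta$ is the renormalized intercept. This holds in particular in the following two cases.

i) Two poles, $\xi=0$, and any $\kappa$. The Laplace transform of $h$ is $\hat h_0/(1+\kappa\hat h_0)$. Since $\hat h_0'<0$, it has two real poles with positive residues $-1/(\kappa^2\hat h_0')$. The leading one, $\delta\in(\Delta_{\rm s},\Delta)$, satisfies
\begin{equation}\label{delta}
\frac{\kappa\, r_{\rm h/s}}{\Delta-\delta}=1+\frac{\kappa}{\delta-\Delta_{\rm s}} .
\end{equation}

ii) One pole and $\kappa\xi<1/e$. Let $\kappa_*$ be the smallest root of $\kappa_*=\kappa e^{\kappa_*\xi}$, so that $\kappa_*\xi<1$, and put $\delta=\Delta-\kappa_*$. For $y\ge\xi$, the function $\tilde h=he^{-\delta y}$ obeys $\tilde h(y)=e^{\kappa_*\xi}+\kappa_*\int_{y-\xi}^y\tilde h$. Iteration shows that it is positive and tends to $e^{\kappa_*\xi}/(1-\kappa_*\xi)$.

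We write $z=(y,\vec x)$ and $dz=dy\,d^2x$. The target is at the origin and the projectile at $(Y,\vec b)$, with $Y=\ln s$ and $\vec b=(b,0)$. The renormalized eikonals are denoted by $K(z'-z)$ between two vertices, $T_k(z)$ between the target and a vertex, $P_j(z)$ between a vertex and the projectile, and $X_{jk}$ between the hadrons.

\subsection{Enhanced diagrams of arbitrary topology}

The elastic $S$-matrix element $S_{jk}(Y,b)$ is the sum of all graphs, with a factor $-G$ for each vertex and minus the eikonal for each line. As usual \cite{car}, lines are summed first, at fixed vertex positions. We confine the vertices to a large transverse disk, which is removed at the end.

Give the lower and the upper side of each vertex a label: $[1]$ if any number of lines may be attached, and $[0]$ if none may. The requirement $m,n\ge1$ makes the vertex equal to $-G([1]-[0])\otimes([1]-[0])$. The lines between two open sides sum to $e^{-K}\le1$. Hence the term with $n$ vertices is bounded by ${\rm const}^n/n!$, and the series may be rearranged.

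Summing over the lower label turns a vertex at $z$ into $G(1-e^{-\phi(z)})([1]-[0])$, where
\[
\phi(z)=T_k(z)+\sum_iK(z-z_i)
\]
and the $z_i$ are the vertices with an open upper side. The other vertices exponentiate, which gives
\begin{align}
S_{jk}&=\sum_{n\ge0}\int_{y_1<\dots<y_n}\prod_{i=1}^n\Big[G\,dz_i\,(1-e^{-\phi(z_i)})\Big]
e^{-G\int dz\,(1-e^{-\phi})}\,e^{-X_{jk}-\sum_iP_j(z_i)}\nonumber\\
&=\Big\langle e^{-X_{jk}-\sum_iP_j(z_i)}\Big\rangle .\label{S}
\end{align}
The average is over a \emph{cascade} in which vertices appear, in order of rapidity, at the rate $G(1-e^{-\phi})$. This is a nonlinear Hawkes process \cite{bm}.

Equivalently, take Poisson vertices of density $G$. Link each pair of objects, hadrons included, independently with probability $1-e^{-\chi}$, where $\chi$ is their renormalized eikonal. Paths follow links upward in rapidity. The vertices reached from the target then form the cascade, and
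\begin{equation}\label{perc}
S_{jk}={\rm Prob}(\text{no path leads from the target to the projectile}).
\end{equation}
By (\ref{ren}), the mean number of paths between two objects equals their bare eikonal. The cascade is thus finite at finite $Y$, and the disk can be removed. Finally,
\[
\sigma^{\rm tot}=2\int d^2b\sum_{j,k}C_jC_k(1-S_{jk}),\qquad
\sigma^{\rm el}=\int d^2b\,\Big[\sum_{j,k}C_jC_k(1-S_{jk})\Big]^2 .
\]

\section{High mass diffraction}\label{s:diff}

\subsection{Resummation of cut graphs}

We use the Abramovskii-Gribov-Kancheli (AGK) rules \cite{agk} in the form adopted in \cite{ost06,ost10}. A line is uncut and lies to the left or to the right of the cut plane, with weight $-K$ each, or it is cut, with weight $2K$. An uncut vertex has weight $-G$ and carries only left or only right lines. A cut vertex has weight $G/2$, and each of its sides carries a non-empty set of lines which is neither purely left nor purely right. Cut vertices and cut lines are confined to the rapidity interval in which production is allowed. We denote the indicator of that interval by $\theta(y)$.

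There are now four labels. Besides $[0]$, the labels $[L]$ and $[R]$ admit left or right lines only, and $[B]$ admits all lines. Each side of a cut vertex equals $[B]-[L]-[R]+[0]$. The lines between two sides sum to $e^{-K}$ for the pairs $LL$, $RR$, $LB$, $RB$, and to 1 for all other pairs. A hadron summed over its final states has the label $B$. An intact hadron acts as two objects, labelled $L$ and $R$, each with its own eigenstate.

Let $\phi_c(z)$ be the sum of the eikonals from lower objects with upper label $c$, and put
\[
\psi_L=1-e^{-\phi_L-\phi_B},\qquad\psi_R=1-e^{-\phi_R-\phi_B},\qquad\psi_B=1-e^{-\phi_L-\phi_R}.
\]
Summing over the kind of a vertex and over its lower label, we obtain $G\sum_c n_c([c]-[0])$, with
\begin{equation}\label{rates}
n_B=\tfrac12\theta\,(\psi_L+\psi_R-\psi_B),\qquad n_L=\psi_L-n_B,\qquad n_R=\psi_R-n_B .
\end{equation}
As $1-e^{-\phi}$ is increasing and subadditive, the $\psi_c$ obey the triangle inequalities, so all $n_c\ge0$. The step leading to (\ref{S}) now yields a process in which vertices of type $c$ appear at the rate $Gn_c$. Since $n_L+n_B=\psi_L$, the vertices of types $L$ and $B$ form an ordinary cascade, the left one. Those of types $R$ and $B$ form the right cascade. If both hadrons are inclusive and $\theta\equiv1$, only type $B$ occurs and the sum of all graphs equals 1, as unitarity requires.

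\subsection{Diffractive cross sections}

Consider an intact projectile, with eigenstates $j$ and $l$ on the two sides of the cut, and a forward gap: $\theta=\Theta(y_0-y)$, $y_0=Y-y_{\rm gap}$. Let $M_{jk}(y)$ be the conditional mean of the exponential in (\ref{S}), given the cascade below $y$. Above $y_0$ the two cascades evolve independently. After subtraction of the graphs without production, we are left with
\begin{equation}\label{V}
V=\big\langle M^L_{jk}(y_0)M^R_{lm}(y_0)\big\rangle-S_{jk}S_{lm}.
\end{equation}
For an intact target this is denoted by $V^{\rm el}_{jlkm}$. For an inclusive target, $m=k$ and the cascades coincide below $y_0$; we then write $V^{\rm inc}_{jlk}$. The central and single high mass diffraction cross sections, as defined in \cite{ost10}, are
\begin{align}
\sigma^{\rm DPE}&=\sum_{j,l,k,m}C_jC_lC_kC_m\int d^2b\;V^{\rm el}_{jlkm},\nonumber\\
\SD&=2\sum_{j,l,k}C_jC_lC_k\int d^2b\;V^{\rm inc}_{jlk}-2\sigma^{\rm DPE}.\label{SD}
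\end{align}
Writing $V_{jk}$ for the variance of $M_{jk}(y_0)$, we have in both cases
\begin{equation}\label{CS}
|V|\le\sqrt{V_{jk}V_{lm}},\qquad V_{jk}\le S_{jk}(1-S_{jk}).
\end{equation}
The same Cauchy-Schwarz inequality, applied to $\sum_jC_jM_{jk}$, shows that the profile of $\SD$ is non-negative at every $b$.

The process $M(y)$ is a bounded martingale, which drops by some amount $J(z)$ when a vertex appears at $z$. The covariance of two such martingales is the mean integral of the product of their jumps, weighted with the rate of common jumps \cite{bre}:
\begin{equation}\label{jump}
V=G\int_{y<y_0}dz\;\Phi(z),\qquad \Phi(z)=\big\langle n_B(z)J^L(z)J^R(z)\big\rangle .
\end{equation}
By (\ref{perc}), $J(z)$ is the conditional probability that $z$ is connected to the projectile while no path avoiding $z$ joins the hadrons. Let $\tau_k(z)$ and $p_j(z)$ be the probabilities that an added vertex $z$ is connected to the target and to the projectile, respectively. Then $J^L\le p_j$, $J^R\le p_l$, and $\langle n_B\rangle\le\langle\psi_L\rangle=\tau_k$, so that
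\begin{equation}\label{Phi}
0\le\Phi\le\tau_k\,p_j\,p_l .
\end{equation}

As a check, keep one vertex only. For a single target eigenstate, $n_B$ equals $1-e^{-T}$ in $V^{\rm inc}$ and $\frac12(1-e^{-T})^2$ in $V^{\rm el}$. Up to the gap survival factor, the integrand of the difference is $\frac G2(1-e^{-P_j})(1-e^{-P_l})(1-e^{-2T})$. This is the lowest order expression of \cite{ost10}.

\section{Asymptotic results}\label{s:res}

For an eigenstate with the parameter $\Lambda$, put
\[
\mu=\Lambda^{-1/2},\qquad\omega=\delta+\alpha'\mu^2,\qquad v=\omega/\mu .
\]
We call the eigenstate \emph{wide} if
\begin{equation}\label{wide}
\sqrt{\alpha'/\Lambda}<\sqrt\Delta-\sqrt{\Delta-\delta}.
\end{equation}
This is equivalent to the pair of inequalities $\mu^2<\Delta/\alpha'$ and $v>v_0\equiv2\sqrt{\alpha'\Delta}$, and it implies $\alpha'\mu^2<\delta$. It means that the amplified tail of the form factor advances faster than the bare Pomeron can diffuse.

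The condition is met for realistic intercepts and radii. Take set (A) of \cite{ost10}, but with $\xi=0$ and with both slopes equal to the hard one, 0.075 GeV$^{-2}$. Then $\Delta_{\rm s}=0.145$, $\Delta=0.35$, $r_{\rm h/s}=0.06$, and $\kappa=0.28$, so that (\ref{delta}) gives $\Delta-\delta<0.0072$. The r.h.s.\ of (\ref{wide}) exceeds 0.506, while the l.h.s.\ equals 0.27 and 0.50 for the two eigenstates. With the same modifications, the larger eigenstate of sets (B) and (C) is wide too.

We shall use the constants
\begin{equation}\label{const}
g_j=\frac{\gamma_j}{\gamma_\PP},\qquad
a=\gamma_\PP^2\mu^2h_\infty(\delta-\alpha'\mu^2)\sqrt{\frac{\pi}{2\omega}},\qquad
Z=1+G\int dz\;\Gamma(z)\,e^{\ell(z)} .
\end{equation}
Here $\ell(z)=\mu x_1-\omega y$, and $\Gamma(z)$ is the probability that two vertices separated by $z$ are connected, i.e.\ the full vertex-vertex amplitude. For a wide state, $Z$ is finite.

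\subsection{Eigenstates of equal radii}

Let $\Lambda_1=\Lambda_2=\Lambda$ satisfy (\ref{wide}), and define $R$ by
\begin{equation}\label{R}
\mu R=\omega Y+\tfrac52\ln Y+\ln\ln Y+\ln A,\qquad A=\frac{GZa^2\sqrt{2\pi\omega}}{4\mu^2}.
\end{equation}
For $Y\to\infty$ at fixed $\rho=\mu(b-R)$, the sum of all graphs satisfies
\begin{equation}\label{edge}
S_{jk}\to\exp(-g_jg_ke^{-\rho}).
\end{equation}
With $\gamma_E$ being Euler's constant, the total and elastic cross sections are
\begin{align}
\sigma^{\rm tot}&=2\pi R^2+\frac{4\pi R}{\mu}\Big[\gamma_E+2\sum_jC_j\ln g_j\Big]+o(Y),\label{tot}\\
\sigma^{\rm el}&=\pi R^2+\frac{2\pi R}{\mu}\Big[\gamma_E+\sum_{j,k,l,m}C_jC_kC_lC_m\ln\frac{g_jg_kg_lg_m}{g_jg_k+g_lg_m}\Big]+o(Y).\label{el}
\end{align}
Our main result concerns diffraction. For $y_0/Y\to\zeta\in(0,1]$, one has $\sigma^{\rm DPE}=o(Y/\ln Y)$ and
\begin{equation}\label{main}
\boxed{\;\SD=\frac{8\pi}{3}\,H\,(\alpha'+\Lambda\delta)\,(3\zeta^2-2\zeta^3)\,\frac{\ln s}{\ln\ln s}\,[1+o(1)]\;}
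\end{equation}
where $H=\sum_{j,l}C_jC_lH_{jl}$ and
\[
H_{jl}=\ln(g_j+g_l)-\frac{g_j\ln g_j+g_l\ln g_l}{g_j+g_l}.
\]
For equal couplings, $H=\ln2$. Any fixed minimal gap corresponds to $\zeta=1$. The dependence on $\zeta$ shows that the distribution of $\ln M_X^2/\ln s$ converges to the one with density $6\zeta(1-\zeta)$. The loop factor $Z$ cancels in (\ref{main}), so the triple-Pomeron coupling enters only through $\delta$.

The origin of these formulas is as follows. At $b\simeq R$, the dense regions $T>1$ and $P>1$ are separated by a dilute strip of width $\simeq\frac{3}{2\mu}\ln Y$. A rare cluster of vertices anywhere in the strip contributes to the opacity. Diffraction needs two connections to the projectile, so only clusters within a finite distance of one border of the strip contribute to it. The usual ring of area $\propto Y$ is therefore weighted by $1/\ln Y$.

\subsection{Eigenstates of different radii}

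Let $\Lambda_1>\Lambda_2$, with $\mu$, $\omega$, $v$, $a$, and $\ell$ referring to state 1. For the cascade of state 2, continued to all $y>0$, define
\begin{equation}\label{W}
W=W_0+\sum_ie^{\ell(z_i)},\qquad W_0=\frac{g_2}{(1-\Lambda_2/\Lambda_1)^2},
\end{equation}
and let $W'$ be an independent copy of $W$. If state 1 is wide, then for any fixed $y_{\rm gap}$
\begin{equation}\label{two}
\liminf_{s\to\infty}\frac{\SD}{\ln s}\;\ge\;4\pi\,C_1^3C_2\,(\alpha'+\Lambda_1\delta)
\Big\langle\ln\frac{W+W'}{2\sqrt{WW'}}\Big\rangle>0 .
\end{equation}
If both states are wide, $\SD/\ln s$ converges to a finite limit, given in Eq.~(\ref{lim}). Moreover, $\sigma^{\rm tot}=2\pi\sum_{j,k} C_jC_kR_{jk}^2+o(Y)$. Here $R_{jj}=R+(\gamma_E+2\ln g_j)/\mu$, evaluated with $\Lambda=\Lambda_j$, and
\begin{equation}\label{R12}
\mu R_{12}=\mu R_{21}=\omega Y+\tfrac12\ln Y+\ln(g_1a)+\langle\ln W\rangle+\gamma_E .
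\end{equation}
The ring $R_{22}<b<R_{12}$, whose area grows as $Y^2$, is transparent for the pair $(2,2)$ and black for the other pairs. Hence $\sigma^{\rm el}/\sigma^{\rm tot}$ tends to a value below $1/2$.

\section{Discussion of other approaches}\label{s:disc}

The fall of $\SD$ found in \cite{ost10} was attributed to two effects: the shrinking gap survival probability, and absorptive corrections to the diffractive subgraph. Both are included here to all orders. Equations (\ref{main}) and (\ref{two}) show that, under our assumptions, they do not prevent an unbounded rise. This is compatible with a decrease over a finite energy range.

The Froissaron analysis \cite{dub} leads to $\sigma^{\rm tot}\simeq8\pi\alpha'\Delta_0Y^2$, with a renormalized $\Delta_0$. For wide states the coefficient is instead $2\pi v^2$, which exceeds even the bare value $8\pi\alpha'\Delta$. That an exponential tail can set the speed of a front is an old idea \cite{hei}. What we add is the all-order determination of the speed, of the subleading terms, and of the edge profile.

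In \cite{kmr}, unitarity for gap production was argued to require a negative $\ln Y$ term in $R$, so that the screening disk is larger than the sum of the disks of the subamplitudes. In (\ref{R}) this term is positive, yet the screening requirement is met. The reason is that a hadron-vertex amplitude contains only one form factor, so its radius acquires only $(\ln y)/2\mu$.

The $\ln^{3/2}s$ laws of \cite{mar,kan} refer to an edge formed by diffusion or by the cascade itself. Under (\ref{wide}), fluctuations of the cascade fall behind the edge and cannot accumulate.

The all-loop treatment closest to ours is \cite{kol}, where single diffraction is computed numerically from two sets of partons which evolve independently across the gap. Equation (\ref{V}) with an inclusive target is the analogue of that prescription, and of those in \cite{kl}. The factor $\ln2$ also has a precedent. For onium-nucleus scattering, described by fan diagrams, Le, Mueller, and Munier \cite{lmm} found $k$-fold scattering with weights $\propto1/[k(k-1)]$. Diffraction is given there by even $k$, for which these numbers sum to $\ln2$.

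\section{Outlook}\label{s:out}

We have obtained the asymptotic total and single diffractive cross sections from the complete set of enhanced graphs. High mass diffraction rises as $\ln s/\ln\ln s$ for wide eigenstates of equal radii, and as $\ln s$ for different radii.

The proof needs a non-negative renormalized propagator. It does not cover the fits of \cite{ost10} as they stand, which have two different slopes and $\xi=1.5$ or 2. We have not treated double high mass diffraction, or the case in which no eigenstate is wide. The formulas are also not meant for collider energies: the direct exchange $X_{jk}$, which drops out of (\ref{edge}), is suppressed only by $1/\ln\ln s$. Finally, the eikonal vertices and the AGK rules remain assumptions of the scheme.

\section*{Appendix}

We write $\lesssim$ for an inequality up to a constant which depends only on the model parameters, and $c$ for positive constants of the same kind. A vertex linked directly to the target is called a \emph{source}, and one linked directly to the projectile a \emph{sink}. We use the Mecke formula \cite{lp}: the mean of a sum over the Poisson vertices equals $G\int dz$ of the mean of the summand, with a vertex added at $z$. In A.1--A.5 the radii are equal, and we put $T_k=g_kT$, $P_j=g_jP$, and $E=e^{\omega Y-\mu b}$.

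\subsection*{A.1 Eikonals and connection probabilities}

We have $T=4\pi\gamma_\PP^2h(y)f_2(y,|\vec x|)$ and $X_{jk}=4\pi\gamma_j\gamma_kh(Y)f_4(Y,b)$. The Schwinger representation of the form factors gives
\[
f_n(y,r)=\frac{\mu^{2n}e^{\alpha'\mu^2y}}{(n-1)!}\int_{\alpha'y}^\infty\frac{d\beta}{4\pi\beta}\,(\beta-\alpha'y)^{n-1}e^{-\mu^2\beta-r^2/4\beta}.
\]
This decreases with $r$ and is at most $e^{\alpha'\mu^2y}f_n(0,r)$. Since $f_n(0,r)\lesssim(1+\mu r)^{n-3/2}e^{-\mu r}$ for $n=2,4$,
\begin{equation}\label{Tbar}
T\lesssim\bar T\equiv(1+\mu|\vec x|)^{1/2}e^{\omega y-\mu|\vec x|},\qquad X_{jk}\lesssim(1+\mu b)^{5/2}E .
\end{equation}
We define $\bar P$ likewise. For $y\to\infty$ and $r/y\to v$, the saddle point $\beta=r/2\mu$ lies inside the integration range, because $\delta>\alpha'\mu^2$. Laplace's method gives
\begin{equation}\label{Tas}
f_2\simeq\mu^4\Big(\frac r{2\mu}-\alpha'y\Big)\frac{e^{\alpha'\mu^2y-\mu r}}{\sqrt{8\pi\mu r}},\qquad
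T=a\sqrt y\;e^{\omega y-\mu|\vec x|}\,[1+o(1)].
\end{equation}

Let $\nu(dw)=\delta_0(dw)+G\,\Gamma(w)\,dw$, where $\delta_0$ is the unit mass at the origin. This is the mean density of the cascade started by one vertex. Choose $\eta>0$ such that $\mu+\eta<\lambda_0\equiv\sqrt{\Delta/\alpha'}$ and $(\mu+\eta)v_0<\omega$, which is possible by (\ref{wide}). The basic estimate is
\begin{equation}\label{key}
\int\nu(dw)\,\Psi(w)<\infty,\qquad\Psi(y,\vec x)=e^{(\mu+\eta)|\vec x|-\omega y}.
\end{equation}
Indeed, $\Gamma$ is bounded both by 1 and by the bare eikonal $\gamma_\PP^2e^{\Delta y-x^2/4\alpha'y}/(\alpha'y)$. The latter bound suffices for $y\le1$. For $y>1$, we use $\Delta y-x^2/4\alpha'y\le\lambda_0(v_0y-|\vec x|)$ to get $\Gamma\lesssim\min(1,e^{\lambda_0(v_0y-|\vec x|)})$. Then $\int d^2x\,\Gamma\Psi\lesssim y^2e^{[(\mu+\eta)v_0-\omega]y}$, which is integrable. In particular, $Z=\int\nu(dw)\,e^{\ell(w)}<\infty$.

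The triangle inequality gives $\bar T(z-w)\lesssim\bar T(z)\Psi(w)$ and $\bar P(z+w)\lesssim\bar P(z)\Psi(w)$. Counting the sources connected to $z$, we have $\tau_k(z)\le\int\nu(dw)\,T_k(z-w)$, and similarly for $p_j$. Therefore
\begin{equation}\label{tau}
\tau_k\lesssim\min(1,\bar T),\qquad p_j\lesssim\min(1,\bar P).
\end{equation}

\subsection*{A.2 Overlap integrals and bounds away from the edge}

Let $b\ge1$, $r_1=|\vec x|$, $r_2=|\vec b-\vec x|$, and $D=r_1+r_2-b$. In the shell $n\le D<n+1$ we have
\[
\bar T\bar P\lesssim\epsilon_n\equiv bE\,e^{-\mu n/2}.
\]
A circle $r_2={\rm const}$ meets the ellipse $D<n+1$ in a single arc, symmetric about the $x_1$ axis. The length of this arc is at most $2\pi$ times the minor semi-axis, hence $\lesssim(n+1)\sqrt b$. For $\bar u=\ln\bar P$ we have $|d\bar u/dr_2|\ge\mu/2$. Omitting the eigenstate indices, we get
\begin{equation}\label{shell}
\int_{\rm shell}d^2x\;\tau\,p^m\lesssim(n+1)\sqrt b\int d\bar u\;\min(1,\epsilon_ne^{-\bar u})\min(1,e^{m\bar u}).
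\end{equation}
The last integral is at most $\epsilon_n(2+|\ln\epsilon_n|)$ for $m=1$, and at most $2\epsilon_n$ for $m=2$. Thus, uniformly in $y$,
\begin{equation}\label{over}
\int d^2x\;\tau p\lesssim b^{3/2}E\,(1+|\ln bE|),\qquad\int d^2x\;\tau p^2\lesssim b^{3/2}E .
\end{equation}
By (\ref{R}), $E=e^{-\rho}/(AY^{5/2}\ln Y)$. At fixed $\rho$, the two bounds are $O(1/Y)$ and $O(1/(Y\ln Y))$.

According to (\ref{shell}), the regions of large $D$, and of $y/Y$ close to 0 or 1, contribute arbitrarily small fractions of these orders. For $m=2$, the same is true for large $|\bar u|$. For $m=1$, the region where $\bar T$ or $\bar P$ exceeds $e^{-\sqrt{\ln Y}}$ contributes a fraction $O(1/\sqrt{\ln Y})$.

It thus suffices to consider \emph{regular} sequences of points. These have $y/Y\to\zeta\in(0,1)$, bounded $D$, and $\bar u=O(\ln Y)$. For them, $r_1=vy+O(\ln Y)$, $r_2=v(Y-y)+O(\ln Y)$, and $x_2=O(\sqrt Y)$. Equations (\ref{Tbar}) and (\ref{Tas}) then give
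\begin{equation}\label{plane}
\frac{T(z-w)}{T(z)}\to e^{\ell(w)},\qquad\frac{P(z+w)}{P(z)}\to e^{\ell(w)},
\end{equation}
with both ratios being $\lesssim\Psi(w)$. Limits proved along all such sequences are uniform in the regions retained.

Put $e^u=a\sqrt{Y-y}\,e^{\omega(Y-y)-\mu r_2}\simeq P$. At regular points,
\[
TP\simeq a^2Y\sqrt{\zeta(1-\zeta)}\,E\,e^{-\mu D},\qquad
D\simeq\frac{x_2^2}{2vY\zeta(1-\zeta)},\qquad d^2x\simeq\frac{du\,dx_2}{\mu}.
\]
Integrating over $x_2$, and removing the bound on $D$ after the limit $Y\to\infty$, we obtain
\begin{equation}\label{meas}
G\,TP\,dz\;\longrightarrow\;\frac{4\zeta(1-\zeta)\,e^{-\rho}}{Z\ln Y}\;d\zeta\,du .
\end{equation}

We also need bounds which are uniform in $b$. For $\rho\ge0$, we use $1-S_{jk}\le X_{jk}+G\int dz\,\tau_kp_j$, together with (\ref{Phi}) and (\ref{over}). This gives
\begin{equation}\label{out}
1-S_{jk}\lesssim e^{-\rho/2},\qquad V_{jk}\lesssim e^{-\rho/2}/\ln Y .
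\end{equation}

For $\rho<0$, consider the vertices which are both sources and sinks. They form a Poisson process independent of the other vertices, with the mean number $I=G\int dz\,(1-e^{-T_k})(1-e^{-P_j})$. They must be absent if the hadrons are not connected, so $S_{jk}\le e^{-I}$.

A similar bound holds for diffraction. Take two copies of the graph which share everything below $y$, including the links into $z$, while the vertices and links ending above $y$ are independent. For an inclusive target, $\Phi(z)$ is the probability of the following event:
\begin{quote}
$(*)$ $z$ is reached from the target and is connected to the projectile in both copies, and in neither copy does a path avoiding $z$ join the hadrons.
\end{quote}
This requires that the source-sink vertices of the left copy be absent, and that the three connections of $z$ hold without them. Hence $\Phi\le e^{-I}\tau_kp_jp_l$.

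For $-\ln Y\le\rho\le0$, Eq.~(\ref{meas}) still applies, and $TP\lesssim Y^{-1/2}$. The range of $u$ in which $T,P<1$ is then longer than $\frac13\ln Y$, so $I\ge ce^{-\rho}$. Therefore
\begin{equation}\label{in}
S_{jk}\le\exp(-ce^{-\rho}),\qquad V_{jk}\lesssim e^{-\rho}\exp(-ce^{-\rho})/\ln Y .
\end{equation}
A convolution of radially decreasing functions is radially decreasing, so $I$ decreases with $b$. For $\rho<-\ln Y$ this gives $V_{jk}\le S_{jk}\le e^{-cY}$. Together with (\ref{CS}), these bounds allow us to take the limits at fixed $\rho$ under the integrals over $b$.

\subsection*{A.3 Elastic amplitude}

We start with a decoupling property. Let $T(z)\to0$ along a regular sequence, and surround $z$ by a box of fixed size. By (\ref{tau}), with probability $1-O(T)$ no vertex of the box is reached from the target. In that case, deleting these vertices changes no path from the target. The graph without them is independent of them and of their links. Thus an event defined by paths from the target is asymptotically independent of any event defined by the vertices in the box, their mutual links, and their links to the projectile.

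Let ${\cal A}_y$ be the event that no source above $y$ is connected to the projectile, and let $Q(y)$ be its probability. Singling out the highest connected source, we have exactly
\begin{equation}\label{Q}
1-Q(y)=G\int_{y'>y}dz'\,(1-e^{-T_k(z')})\;{\rm Prob}(z'\to\text{projectile},\ {\cal A}_{y'}).
\end{equation}
By A.2, we may keep only regular points with $T,P\to0$.

At such a point $z$, write the indicator of $z\to$ projectile as a sum over the sinks $z+w$ reached from $z$. Each term has the weight $1/N$, where $N$ is the number of these sinks. The Mecke formula turns the probability in (\ref{Q}) into
\[
\int[\delta_0(dw)+G\,dw]\,(1-e^{-P_j(z+w)})\,\big\langle{\bf 1}(z\to z+w)\,{\bf 1}({\cal A}_y)/N\big\rangle,
\]
with $z+w$ added as a sink.

For fixed $w$, we have $N>1$ with probability at most $p_j(z)+p_j(z+w)\to0$. The added vertex affects ${\cal A}_y$ with probability at most $\tau_k(z+w)\to0$. The event $z\to z+w$ is approximated, uniformly in $Y$, by a connection within a large box. By decoupling, the average equals $\Gamma(w)Q(y)+o(1)$, with $\Gamma$ replaced by 1 for $w=0$. Equations (\ref{plane}) and (\ref{key}) justify dominated convergence in $w$, and we find
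\[
{\rm Prob}(z\to\text{projectile},\ {\cal A}_y)=P_j(z)\,[Z\,Q(y)+o(1)].
\]

The retained range of $u$ has the length $\frac32\ln Y\,[1+o(1)]$. Inserting (\ref{meas}) into (\ref{Q}), we get, uniformly in $y$,
\[
1-Q(y)=g_jg_ke^{-\rho}\int_{y/Y}^1d\zeta\;6\zeta(1-\zeta)\,Q(\zeta Y)+o(1).
\]
By Gronwall's inequality, $Q(0)\to\exp(-g_jg_ke^{-\rho})$. Since $S_{jk}=e^{-X_{jk}}Q(0)$ and $X_{jk}=O(1/\ln Y)$, this proves (\ref{edge}).

Equations (\ref{tot}) and (\ref{el}) now follow from
\begin{equation}\label{gum}
\int d\rho\,\big[1-\exp(-ge^{-\rho})-\Theta(-\rho)\big]=\gamma_E+\ln g
\end{equation}
and from $(1-S)(1-S')=(1-S)+(1-S')-(1-SS')$.

\subsection*{A.4 Forward rapidity gap}

For $V^{\rm inc}$ we may keep only regular points with bounded $u$. At these points $T\to0$. Let ${\cal A}$ be the event that, without added vertices, the hadrons are connected in neither copy. By (\ref{V}), (\ref{Phi}), and (\ref{over}), its probability is $S_{jk}S_{lk}+O(1/\ln Y)$.

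We now write the indicator that $z$ is reached as a sum over the sources $z-w$ connected to it, each with the weight $1/N$. From $(*)$ and the Mecke formula,
\[
\Phi(z)=\int[\delta_0(dw)+G\,dw]\,(1-e^{-T_k(z-w)})\,\big\langle{\bf 1}({\cal A})\,{\bf 1}({\cal E}_w)/N\big\rangle .
\]
Here ${\cal E}_0$ means that $z$ is connected to the projectile in both copies. For $w\ne0$, the event ${\cal E}_w$ requires in addition that $z-w\to z$, and that in neither copy is there a path from $z-w$ to the projectile avoiding $z$.

For fixed $w$, we have $N>1$ with probability at most $\tau_k(z)+\tau_k(z-w)\to0$. The mean number of sinks reached from $z$ or $z-w$, but not by a path within a large box, is small uniformly in $Y$, by (\ref{key}) and (\ref{plane}). Hence ${\cal E}_w$ decouples from ${\cal A}$, and its probability tends to $e_w(u-\ell(w))$. By $e_w(u_0)$ we denote the probability of the same event when the source is at the origin and $P(z')=e^{u_0+\ell(z')}$. The integrand is $\lesssim T(z)\Gamma(w)\Psi(w)$, so
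\[
\frac{\Phi(z)}{T(z)}\to g_k\,e^{-(g_j+g_l)g_ke^{-\rho}}\int[\delta_0(dw)+G\,dw]\;e^{\ell(w)}e_w(u-\ell(w)).
\]

In view of (\ref{meas}), this has to be integrated with $e^{-u}du$. After the shift $u_0=u-\ell(w)$, we need
\[
{\cal B}=\int du_0\;e^{-u_0}\Big[e_0(u_0)+G\int dw\;e_w(u_0)\Big].
\]
Let $U=1+\sum_ie^{\ell(z_i)}$ for the cascade started by a vertex at the origin, so that $\langle U\rangle=Z$. Put $\varphi_j=1-\exp(-g_je^{u_0}U)$. Then $e_0=\langle\varphi_j\rangle\langle\varphi_l\rangle$. Equation (\ref{jump}), with the initial vertex in the role of the target and with $y_0\to\infty$, identifies $G\int dw\,e_w$ with the covariance of $\varphi_j$ and $\varphi_l$. The square bracket is therefore $\langle\varphi_j\varphi_l\rangle$. Using
\[
\int_0^\infty\frac{dq}{q^2}(1-e^{-gq})(1-e^{-g'q})=(g+g')\ln(g+g')-g\ln g-g'\ln g'
\]
with $q=e^{u_0}U$, we obtain ${\cal B}=Z\,(g_j+g_l)H_{jl}$.

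The factor $Z$ cancels against (\ref{meas}). With $\Omega=(g_j+g_l)g_ke^{-\rho}$ and $y_0/Y\to\zeta$, we arrive at
\[
\ln Y\;V^{\rm inc}_{jlk}\to\tfrac23\,H_{jl}\,(3\zeta^2-2\zeta^3)\,\Omega\,e^{-\Omega}.
\]
Finally, $d^2b\simeq2\pi(v/\mu)Y\,d\rho$, $\int d\rho\,\Omega e^{-\Omega}=1$, and $v/\mu=\alpha'+\Lambda\delta$. Thus the first term of (\ref{SD}) equals the r.h.s.\ of (\ref{main}).

\subsection*{A.5 Central diffraction}

It remains to show that $\sigma^{\rm DPE}=o(Y/\ln Y)$. Since $\Phi\le\langle n_B\rangle p_jp_l$, it suffices, by A.2, to prove that $\langle n_B(z)\rangle=o(T(z))$ for an intact target, at regular points with $T\to0$.

Below $y_0$ we realize the rates (\ref{rates}) by addition modulo 2, as in cancellative particle systems \cite{grif}. Take Poisson vertices of density $2G$, linked with probability $\frac12(1-e^{-K})$. Each vertex receives independent left and right input bits, equal to 1 with probabilities $\frac12(1-e^{-T_k})$ and $\frac12(1-e^{-T_m})$. Its left bit is the sum modulo 2 of its left input and of the left bits of the lower vertices linked to it. Its right bit is defined in the same way.

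A sum of independent bits with probabilities $\frac12(1-e^{-\chi_i})$ is odd with probability $\frac12(1-e^{-\sum\chi_i})$. Identify the bit pairs $(1,0)$, $(0,1)$, $(1,1)$ with the types $L$, $R$, $B$. Given the lower vertices, the left bit, the right bit, and their sum are odd with probabilities $\psi_L/2$, $\psi_R/2$, and $\psi_B/2$. At the density $2G$, this reproduces (\ref{rates}) with $\theta=1$.

Each bit of $z$ is the sum of the inputs over the set ${\cal O}$, which consists of $z$ and of the vertices joined to $z$ by an odd number of paths. Given the graph, the two bits are independent. Hence
\[
\langle n_B(z)\rangle=\tfrac12\big\langle(1-e^{-g_k\Sigma})(1-e^{-g_m\Sigma})\big\rangle,\qquad\Sigma=\sum_{z'\in{\cal O}}T(z').
\]
A vertex belongs to ${\cal O}$ exactly when it is linked to an odd number of higher members. Going down in rapidity, such vertices appear at the rate $G(1-e^{-\sum K})$. So ${\cal O}$ is an ordinary cascade started at $z$.

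It follows that $\Sigma\lesssim T(z)\bar U$, where $\bar U$ is the sum of $\Psi(z-z')$ over this cascade, continued indefinitely. The law of $\bar U$ does not depend on $Y$, and its mean is finite by (\ref{key}). By dominated convergence,
\[
\langle n_B\rangle/T\lesssim\langle\min(\bar U,T\bar U^2)\rangle\to0 .
\]
This completes the proof of (\ref{main}).

\subsection*{A.6 Different radii}

Choose $\lambda\in(\mu,\Lambda_2^{-1/2})$ so close to $\mu$ that (\ref{wide}) holds for $\Lambda=\lambda^{-2}$. Then $v'=\delta/\lambda+\alpha'\lambda<v$. The transverse density of state 2 is $\lesssim e^{-\lambda x_1}$ for any direction of the $x_1$ axis. Convolution with the Pomeron Gaussian gives $T_2\lesssim e^{\lambda(v'y-|\vec x|)}$. Applying (\ref{key}) with $\lambda$ in place of $\mu$, we get
\[
\tau_2\lesssim\min\big(1,e^{\lambda(v'y-|\vec x|)}\big).
\]
This has two consequences. First, $\int dz\,\tau_2\Psi<\infty$ for small enough $\eta$, so that $\langle W\rangle<\infty$. Second, for $b\ge(v+v')Y/2$, the quantities $\int dz\,\tau_2p_2$, $X_{22}$, and hence $1-S_{22}$ are exponentially small in $Y$.

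Place state 2 at the origin, and define $\rho$ now by $e^{-\rho}=g_1a\sqrt Y E$. By (\ref{Tbar}) and (\ref{Tas}), at fixed $\rho$ we have $P_1(z)\to e^{-\rho+\ell(z)}$ and $P_1(z)\lesssim e^{-\rho}\Psi(z)$. Folding $P_1(0,\vec x)$ with the density of state 2 gives $X_{12}\to W_0e^{-\rho}$. Dominated convergence in (\ref{S}) yields
\[
S_{12}\to\langle\exp(-We^{-\rho})\rangle .
\]
For $\rho\ge0$ we have $1-S_{12}\le X_{12}+G\int dz\,\tau_2P_1\lesssim e^{-\rho/2}$. For $-\ln Y\le\rho\le0$ we have $S_{12}\le e^{-X_{12}}\le\exp(-ce^{-\rho})$. Further inside, $S_{12}\le e^{-cY}$, since $X_{12}$ decreases with $b$. We may thus integrate the limit over $b$, and (\ref{gum}) gives (\ref{R12}). By (\ref{CS}), the same bounds dominate every $V$ built from the pairs $(1,2)$ and $(2,1)$.

Consider the terms of (\ref{SD}) with the same unequal pair on both sides of the cut. The cutting rules are symmetric in the two hadrons, so we may always start the process (\ref{rates}) from state 2. If state 2 is the target, $\theta\to1$ for all $y$. The vertices above $Y-y_{\rm gap}$ are negligible here, because $\tau_2\Psi$ is integrable. If state 2 is the projectile, then $\theta=\Theta(y-y_{\rm gap})$ after the reflection.

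Let $W_c$ be the sum of $e^{\ell}$ over the vertices of type $c$, plus $W_0$ if state 2 carries the label $c$. Put ${\cal W}=W_L+W_R+2W_B$ if state 1 is intact, and ${\cal W}=W_L+W_R$ if it is inclusive. In all cases ${\cal W}\ge2W_0$ and $\langle{\cal W}\rangle\le2\langle W\rangle$. As above,
\[
V\to\langle\exp(-{\cal W}e^{-\rho})\rangle-\langle\exp(-(W+W')e^{-\rho})\rangle,
\]
and Frullani's integral gives
\[
\int d\rho\;V\to{\cal L}\equiv\langle\ln(W+W')\rangle-\langle\ln{\cal W}\rangle .
\]
This defines four constants, ${\cal L}_k^{\rm inc}$ and ${\cal L}_k^{\rm el}$, where $k$ is the target state. By (\ref{Phi}) and (\ref{CS}), $0\le{\cal L}^{\rm el}_k\le{\cal L}^{\rm inc}_k$.

The interference of $(1,2)$ with $(2,1)$ is at most $G\int dz\,\tau_2p_2$, by (\ref{Phi}), so it contributes $o(Y)$. If both states are wide, A.2 gives $\int d^2b\,V_{jj}=O(Y/\ln Y)$. By (\ref{CS}), all terms containing an equal pair are then $o(Y)$ as well. We conclude that
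\begin{equation}\label{lim}
\frac{\SD}{Y}\to4\pi(\alpha'+\Lambda_1\delta)\,C_1C_2
\Big[C_1\big({\cal L}_2^{\rm inc}-C_2{\cal L}_2^{\rm el}\big)+C_2\big({\cal L}_1^{\rm inc}-C_1{\cal L}_1^{\rm el}\big)\Big].
\end{equation}

If only state 1 is wide, we restrict the non-negative profile of $\SD$ to a bounded range of $\rho$. There $S_{11}\to0$ and $S_{22}\to1$, so the terms with an equal pair vanish by (\ref{CS}). Letting the range grow, we find that the r.h.s.\ of (\ref{lim}) is a lower bound for $\liminf\SD/Y$.

The square bracket in (\ref{lim}) is at least $C_1^2{\cal L}_2^{\rm inc}$. In ${\cal L}_2^{\rm inc}$ one has ${\cal W}=2W$, so this constant is the average in (\ref{two}). It is positive unless $W$ is constant. But $W$ is finite and unbounded, since a fixed box may contain any number of Poisson sources. This proves (\ref{two}).

\end{document}
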